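\documentclass[11pt,leqno]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\K}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\thispagestyle{empty}

\begin{center}
{\Large\bf Extensions of Quasidiagonal $C^*$-algebras\\ without Nuclearity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider an exact sequence $0 \to I \to E \to B \to 0$ of separable
$C^*$-algebras in which $I$ and $B$ are quasidiagonal (QD), $B$
satisfies the UCT and the boundary map $\partial : K_1(B) \to K_0(I)$
is zero. Brown and Dadarlat proved that $E$ is QD when $B$ is nuclear.
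With no nuclearity assumption, it is shown that $E$ is QD exactly when
the mapping cone of $E \to B$ is QD. This holds for every locally split
sequence, and in particular when $E$ is exact or $B$ has the local
lifting property. It can fail even when $I$ is the compact operators
and $B$ is exact and contractible.

A necessary and sufficient condition is also given for arbitrary
$\partial$. Two further examples show that the UCT cannot be dispensed
with, and that an exact QD $C^*$-algebra need not have the
$K_0$-Hahn-Banach property.
\end{abstract}

\parskip2mm

\section{Introduction}

A separable $C^*$-algebra is quasidiagonal (QD) when it has completely
positive maps into matrix algebras which are as nearly multiplicative
and isometric as we please (see \cite[Chapter 7]{BO}). The Toeplitz
algebra shows that an extension of one QD algebra by another need not be
QD, and one would like to know whether the index is the only
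obstruction. Let $0 \to I \to E \stackrel{\pi}{\to} B \to 0$ be an exact
sequence of separable $C^*$-algebras, where $I$ and $B$ are QD and $B$
satisfies the Universal Coefficient Theorem (UCT). Building on work of
Spielberg (\cite{Sp}), Brown and Dadarlat proved that $E$ is QD if $B$
is nuclear and the boundary map $\partial : K_1(B) \to K_0(I)$ is zero
(\cite[Thm.~3.4]{BD}). Moutzouris (\cite{Mo}) later dealt with nonzero
boundary maps for a large class of ideals, including the ASH algebras.
Both papers assume that the quotient is nuclear, which makes completely
positive liftings and Kasparov's absorption theorem available.

Here we determine what is true when $B$ is not nuclear. The answer
involves the mapping cone $C_\pi$ of the quotient map. We show
(Theorem~\ref{main}) that $E$ is QD if and only if $C_\pi$ has finite
dimensional approximations which are faithful on $I$ and annihilate
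$\partial(K_1(B))$. No lifting hypothesis is needed for this. When
$\partial$ is zero, or has torsion range, the condition says simply that
$C_\pi$ is QD. When the sequence is locally split, it is enough to find
the approximations on $I$. It follows that the theorem of Brown and
Dadarlat holds for all locally split sequences, and hence whenever $E$
is exact or $B$ has the local lifting property
(Corollary~\ref{zero}). For locally split sequences, nuclearity of the
quotient can be dropped from Moutzouris' theorem as well
(Corollary~\ref{finite}).

The statement one would most like is the theorem of Brown and Dadarlat
with the word ``nuclear'' deleted. This turns out to be false. In
Theorem~\ref{counter} we construct an extension
$0 \to \K \to E \to B \to 0$ by the compact operators such that $B$ is
the cone over an exact $C^*$-algebra and $E$ is not QD. Thus the mapping
cone carries a second obstruction, which the K-theory of the sequence
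does not see, and exactness of $E$ in Corollary~\ref{zero} cannot be
weakened to exactness of $I$ and $B$.

We then examine the two K-theoretic hypotheses. The UCT cannot be
removed, even for semisplit extensions by $\K$ (Theorem~\ref{nouct}).
Nor can the vanishing of $\partial$ be replaced by stable finiteness of
$E$, even if $E$ is exact and $B = C(\mathbb{T})$
(Theorem~\ref{nohb}). The latter example is built from an exact QD
algebra without the $K_0$-Hahn-Banach property of \cite{BD}. None of our
examples is nuclear, and we do not settle these two questions when $I$
and $B$ are both nuclear. There they are special cases of the question
of Blackadar and Kirchberg whether stably finite nuclear $C^*$-algebras
are QD (\cite[Question 7.3.1]{BK}).

Section 2 contains background and a lemma on split sequences. The
criterion is proved in section 3, the main counterexample is constructed
in section 4, and the other two examples are in section 5.

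Several ideas come from earlier work. The use of the UCT in section 3
follows \cite{Sp} and \cite{BD}, and our interpolations with
quasicentral approximate units are modelled on those of Voiculescu
(\cite{Vo}) and Connes and Higson (\cite{CH}). Extensions of cones
without completely positive liftings go back to Kirchberg (\cite{Ki}),
and the use of spectral gaps in tensor products to Wassermann
(\cite{Wa}). The proper isometry of Proposition~\ref{isometry} is a
variant of the one recently found by Ozawa (\cite{Oz}, especially its
closing remarks) in proving that the hyperfinite II$_1$ factor is not
QD. What we add to his construction is its placement inside a mapping
cone, and a random matrix model which makes the quotient exact.

\section{Preliminaries and Split Extensions.}

We begin by fixing notation and stating the standard theorems we use.
At the end of the section we show how to extend finite dimensional
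approximations from the ideal of a split sequence
(Proposition~\ref{split}). This step takes the place of Kasparov's
absorption theorem in \cite[Prop.~2.5]{BD}.

All tensor products are minimal. The algebras in our exact sequences
$0 \to I \to E \to B \to 0$ are always separable. We write $\tilde{A}$
for $A$ with a new unit adjoined, $CA = C_0((0,1],A)$ for the cone and
$SA = C_0((0,1),A)$ for the suspension. The abbreviations ccp and ucp
stand for contractive, respectively unital, completely positive.

\begin{definition}
{\em An {\em approximation} of a separable $C^*$-algebra $A$ is a
sequence of ccp maps $\phi_n : A \to M_{k_n}$ such that
$\|\phi_n(ab) - \phi_n(a)\phi_n(b)\| \to 0$ for all $a,b \in A$. We
denote by $\phi$ the induced $*$-homomorphism
$$A \to \mathcal{M} = \textstyle\prod_n M_{k_n} / \bigoplus_n M_{k_n}.$$
The approximation is {\em faithful} if $\phi$ is injective. It
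{\em annihilates} a subgroup $G \subset K_0(A)$ if $\phi_*(G) = 0$.}
\end{definition}

Recall that $K_1(\mathcal{M}) = 0$ and that taking ranks embeds
$K_0(\mathcal{M})$ in $\prod \mathbb{Z}/\bigoplus \mathbb{Z}$. So $\phi$
annihilates $G$ exactly when, for each $x \in G$, the integers
$(\phi_n)_*(x)$ are eventually zero. In particular every approximation
annihilates the torsion subgroup. Replacing $\phi_n$ by
$\phi_n \oplus \cdots \oplus \phi_{m(n)}$ for suitable $m(n)$, we can make
a faithful approximation {\em asymptotically isometric}
($\|\phi_n(a)\| \to \|a\|$ for all $a$) while still annihilating $G$.

The following facts are due to Voiculescu (see \cite{Vo} and
\cite[Chapter 7]{BO}).

\begin{theorem}\label{voi}
Let $A$ be a separable $C^*$-algebra.
\begin{enumerate}
\item $A$ is QD if and only if it has a faithful approximation.
\item $CA$ is QD.
\item If $A$ is QD and $\sigma$ is a faithful representation of $A$ on a
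separable Hilbert space $H$ with $\sigma(A) \cap \K(H) = \{0\}$, then
$\sigma(A) + \K(H)$ is QD.
\end{enumerate}
\end{theorem}

An exact sequence $0 \to I \to E \stackrel{\pi}{\to} B \to 0$ is
{\em semisplit} if $\pi$ has a ccp right inverse. It is {\em locally
split} if the inclusion of every finite dimensional operator system
$X \subset \tilde{B}$ lifts to a ucp map $X \to \tilde{E}$. A sequence is
semisplit if $B$ is nuclear (\cite{CE}). It is locally split if it is
semisplit, or if $B$ has the local lifting property (\cite{Ki}), or if
$E$ is exact (by theorems of Effros-Haagerup and Kirchberg; see
\cite{EH} and \cite[Chapter 9]{BO}). Semisplit sequences remain exact
after tensoring with any $C^*$-algebra.

As usual, $B$ {\em satisfies the UCT} if it is KK-equivalent to an
abelian $C^*$-algebra. We use the UCT in the following form.

\begin{theorem}\label{uct} (\cite{Ka}, \cite{RS})
Let $B$ be separable and satisfy the UCT, and let $J$ be a separable
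stable $C^*$-algebra whose K-groups are divisible. Let
$\gamma : B \to M(J)/J$ be the Busby invariant of a semisplit sequence
both of whose boundary maps are zero. Then there is a $*$-homomorphism
$\tau : B \to M(J)$ such that the sequence
$0 \to M_2(J) \to F \to B \to 0$ determined by $\gamma \oplus \tau$
splits.
\end{theorem}

Indeed, semisplit extensions modulo split ones form the group
$KK^1(B,J)$, whether or not $B$ is nuclear (\cite[Section 17.6]{Bl}).
Divisibility kills the Ext term in the UCT, so $\gamma$ has class zero,
and this is the assertion.

\begin{lemma}\label{dilate}
Let $(\phi_n)$ be an approximation of $A$. There are representations
$\rho_n$ of $A$ on separable infinite dimensional Hilbert spaces $H_n$,
and projections $P_n \in B(H_n)$ of rank $k_n$, such that
$P_n\rho_n(a)P_n = \phi_n(a)$ and $\|[P_n,\rho_n(a)]\| \to 0$ for all
$a \in A$.
\end{lemma}

{\noindent\it Proof.} Take a Stinespring dilation of the unital
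extension of $\phi_n$ and add an infinite dimensional zero
representation. The commutators tend to zero because
$\|(1-P_n)\rho_n(a)P_n\|^2 = \|\phi_n(a^*a) - \phi_n(a)^*\phi_n(a)\|$.
$\square$

\begin{proposition}\label{split}
Let $0 \to J \to F \stackrel{\pi}{\to} B \to 0$ be a split exact sequence
with $B$ QD, and let $\phi$ be an approximation of $J$. Then $F$ has an
approximation $\theta$ with $\ker\theta \subset \ker\phi$.
\end{proposition}

{\noindent\it Proof.} Let $s : B \to F$ be a splitting and take
$\rho_n$, $P_n$ as in Lemma~\ref{dilate}. Since $J$ is an ideal, $\rho_n$
extends to a representation of $F$. Add to it a summand
$\sigma\circ\pi$, where $\sigma$ is a faithful representation of $B$ of
infinite multiplicity. The conclusion of the lemma is unaffected, and now
$\sigma_n = \rho_n \circ s$ is faithful with no nonzero compact operator
in its range.

Write $a_n \approx b_n$ if $\|a_n - b_n\| \to 0$. Take an approximate
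unit of $J$ which is quasicentral in $F$. Running through it slowly
enough, and using separability, we obtain a quasicentral approximate unit
$(v_n)$ such that
$$[P_n,\rho_n(v_n)] \approx 0, \qquad [P_n,\rho_n(av_n)] \approx 0
\quad (a \in F).$$
Put $g_n = P_n\rho_n(v_n)P_n$. This is a positive contraction of finite
rank, and for $a \in F$
$$\rho_n(a)g_n \approx \rho_n(av_n)P_n \approx P_n\rho_n(av_n) \approx
P_n\rho_n(v_n)\rho_n(a) \approx g_n\rho_n(a).$$
For $x \in J$ we have
\begin{equation}\label{cut}
g_n^2\rho_n(x) \approx g_n\rho_n(x) \approx P_n\rho_n(x)P_n = \phi_n(x).
\end{equation}
Define ccp maps $\Theta_n : F \to \sigma_n(B) + \K(H_n)$ by
$$\Theta_n(a) = g_n^{1/2}\rho_n(a)g_n^{1/2} +
(1-g_n)^{1/2}\sigma_n(\pi(a))(1-g_n)^{1/2}.$$
Each element of $F$ has the form $s(b) + x$ with $b \in B$, $x \in J$, and
$$\Theta_n(s(b)+x) \approx \rho_n(s(b)) + g_n\rho_n(x).$$
Multiplying two such expressions and applying (\ref{cut}) to the product
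of the two elements of $J$, we see that the $\Theta_n$ are asymptotically
multiplicative. Moreover $\Theta_n(x) \approx \phi_n(x)$ for $x \in J$.
Since $\Theta_n(a) - \sigma_n(\pi(a))$ is compact, we also have
$\|\Theta_n(a)\| \geq \|\pi(a)\|$ for $a \in F$. Hence
$\|\Theta_n(a)\| \to 0$ only if $a \in \ker\phi$.

By Theorem~\ref{voi} the algebra $\sigma_n(B) + \K(H_n)$ is QD. Fix a
dense sequence $(a_i)$ in $F$, and let $\theta_n$ be $\Theta_n$ followed
by a ccp map into a matrix algebra which is multiplicative and isometric
to within $1/n$ on $\Theta_n(a_1),\ldots,\Theta_n(a_n)$. $\square$

\section{When the quotient satisfies the UCT.}

The goal of this section is Theorem~\ref{main}, which decides whether $E$
is QD for an arbitrary sequence whose quotient is QD and satisfies the
UCT. We start with semisplit sequences. As in \cite{Sp} and \cite{BD},
the plan is to enlarge the ideal until the class of the extension becomes
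zero. However, we do not ask that the larger ideal be QD. It only has to
carry an approximation which extends the given one.

\begin{proposition}\label{semisplit}
Let $0 \to I \to E \stackrel{\pi}{\to} B \to 0$ be semisplit, where $B$ is
QD and satisfies the UCT. If $\phi$ is an approximation of $I$ which
annihilates $G = \partial(K_1(B))$, then $E$ has an approximation $\theta$
with $\ker\theta \subset \ker\phi$.
\end{proposition}

{\noindent\it Proof.} Take $\rho_n$, $P_n$ as in Lemma~\ref{dilate}. Then
$\rho = (\rho_n)$ is a $*$-homomorphism from $I$ into
$$\mathcal{D} = \{ (T_n) \in \textstyle\prod_n B(H_n) :
\|[P_n,T_n]\| \to 0 \}.$$
The compressions $c_n(T) = P_nT_nP_n$ are asymptotically multiplicative
on $\mathcal{D}$. They induce a surjection
$c : \mathcal{D} \to \mathcal{M}$ with $c\circ\rho = \phi$. The kernel of
$c$ contains $\bigoplus B(H_n)$ as an ideal, with quotient
$\prod B(P_n^\perp H_n)/\bigoplus B(P_n^\perp H_n)$. As $H_n$ and
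$P_n^\perp H_n$ are infinite dimensional, these sums and products have
zero K-theory. So $c_*$ is an isomorphism, and therefore $\rho_*$ kills
both $G$ and $K_1(I)$. These groups are countable, so they are already
killed in a separable subalgebra $D_0 \subset \mathcal{D}$ containing
$\rho(I)$.

Let $\mathcal{U}$ be the universal UHF algebra and put
$J_0 = D_0 \otimes \mathcal{U}$ and $J = J_0 \otimes \K$. The K-groups of
$J$ are divisible. Define $\rho_0(x) = \rho(x)\otimes 1 \in J_0$ and
$\rho_1(x) = \rho_0(x) \otimes e_{11} \in J$. If $(\chi_n)$ is an
asymptotically isometric approximation of $\mathcal{U}\otimes\K$, then
$\psi_n = c_n \otimes \chi_n$ is an approximation of $J$ and
$\|\psi(\rho_1(x))\| = \|\phi(x)\|$ for $x \in I$.

Next we push the sequence forward along $\rho_1$. The closed right ideal
$X$ of $J_0$ generated by $\rho_0(I)$ is a countably generated Hilbert
$J_0$-module. The algebra $I$ acts on it nondegenerately by compact
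operators, so the action extends to $E$. Kasparov's stabilization theorem
gives an adjointable isometry $W : X \to \ell^2(J_0)$. Conjugating the
action by $W$ yields a $*$-homomorphism
$$\kappa : E \to \mathcal{L}(\ell^2(J_0)) = M(J), \qquad
\kappa(I) \subset J.$$
We need two properties of $\kappa|_I$.

First, it agrees with $\rho_1$ on K-theory. Any module map which preserves
inner products induces a $*$-homomorphism between the algebras of compact
operators. Let $W_0 : X \to \ell^2(J_0)$ be the inclusion into the first
coordinate. The maps $(\cos t)W_0 \oplus (\sin t)W$, $0 \leq t \leq \pi/2$,
then give a homotopy from $\rho_1 \oplus 0$ to $0 \oplus \kappa|_I$ in
$M_2(J)$.

Second, $\|\psi(\kappa(x))\| = \|\phi(x)\|$ for $x \in I$. To see this,
regard the column $\eta = W(\rho_0(x)) \in \ell^2(J_0)$ as an element of
$J$. Then $\eta\eta^* = \kappa(xx^*)$ and $\eta^*\eta = \rho_1(x^*x)$, so
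$\|\psi(\kappa(x))\| = \|\psi(\eta)\| = \|\psi(\rho_1(x))\|$.

Let $\gamma : B \to M(J)/J$ be induced by $\kappa$. It has a ccp lifting
because $\pi$ has a ccp right inverse. By naturality its boundary maps are
those of the original sequence followed by $(\kappa|_I)_* = (\rho_1)_*$,
so both are zero. Take $\tau$ and the split sequence
$0 \to M_2(J) \to F \to B \to 0$ from Theorem~\ref{uct}. Here $F$ is the
pullback inside $M_2(M(J)) \oplus B$, and there is a $*$-homomorphism
$$\alpha : E \to F, \qquad
\alpha(a) = \big(\kappa(a) \oplus \tau(\pi(a)),\ \pi(a)\big).$$
By Proposition~\ref{split}, $F$ has an approximation $\theta'$ whose kernel
lies in that of the approximation $\psi \otimes \id_{M_2}$ of $M_2(J)$. Let
$\theta = \theta' \circ \alpha$. If $\theta(a) = 0$, then $\pi(a) = 0$ and
$\psi(\kappa(a)) = 0$, so $a \in \ker\phi$. $\square$

To deal with general sequences we use the {\em mapping cone}
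$$C_\pi = \{ (a,f) \in E \oplus CB : f(1) = \pi(a) \}.$$
We regard $I$ as a subalgebra of $C_\pi$ by $x \mapsto (x,0)$.

\begin{proposition}\label{cone}
Let $0 \to I \to E \stackrel{\pi}{\to} B \to 0$ be locally split and let
$(\phi_n)$ be an approximation of $I$. Then there are an approximation
$(\psi_n)$ of $C_\pi$ and a subsequence $(\phi_{l(n)})$ such that
$\|\psi_n(x) - \phi_{l(n)}(x)\| \to 0$ for all $x \in I$.
\end{proposition}

{\noindent\it Proof.} Let $(v_n)$ be an approximate unit of $I$ which is
quasicentral in $E$. Its class $v$ in $\ell^\infty(E)/c_0(E)$ commutes with
$E$, so $g \otimes a \mapsto g(v)a$ defines a $*$-homomorphism
$\mu_0 : CE \to \ell^\infty(I)/c_0(I)$. We have $g(v)x = g(1)x$ for
$x \in I$, so $\mu_0$ vanishes on $SI$. But $SI$ is the kernel of the
surjection $q : CE \to C_\pi$, $q(h) = (h(1),\pi\circ h)$. Hence
$\mu_0 = \mu \circ q$ for a $*$-homomorphism $\mu$ on $C_\pi$, and
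$\mu(x) = x$ for $x \in I$.

Fix $\varepsilon > 0$ and a finite set $\mathcal{F}$ in the unit ball of
$C_\pi$. Let $\mathcal{F}'$ consist of $\mathcal{F}$ and the products of
two elements of $\mathcal{F}$, and let $Y$ be the operator system generated
by $\mathcal{F}'$ in
$\tilde{C}_\pi \subset \tilde{E} \oplus C([0,1],\tilde{B})$. Let
$g_0,\ldots,g_m$ be the piecewise linear partition of unity on $[0,1]$ with
$g_j(j/m) = 1$, where $m$ is so large that
$\|f - \sum_j g_j f(j/m)\| < \varepsilon$ for all
$(a,f) \in \mathcal{F}'$. Choose a finite dimensional operator system in
$\tilde{B}$ containing $f(j/m)$ for all $(a,f) \in Y$ and all $j$, and a ucp
lifting $s$ of it. For $y = (a,f) \in Y$ put $y_j = s(f(j/m))$ if $j < m$,
put $y_m = a$, and define
$$\Psi_n(y) = \sum_{j=0}^m g_j(v_n)^{1/2}\, y_j\, g_j(v_n)^{1/2}.$$
Since $y_0$ is a scalar and $g_j(v_n) \in I$ for $j \geq 1$, this is a ucp
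map $Y \to \tilde{I}$.

If $y = (a,f) \in \mathcal{F}'$, then $y_0 = 0$, all $y_j$ lie in $E$, and
the class of the sequence $(\Psi_n(y))$ is
$$\mu_0\Big(\sum_{j \geq 1} g_j \otimes y_j\Big) =
\mu\Big(a,\ \sum_j g_j f(j/m)\Big).$$
This is within $\varepsilon$ of $\mu(y)$. So we can fix $n$ such that
$\Psi_n$ is multiplicative to within $3\varepsilon$ on $\mathcal{F}$ and is
within $\varepsilon$ of the identity on $\mathcal{F} \cap I$. For all large
$l$, the composition of $\Psi_n$ with the unital extension of $\phi_l$ is
multiplicative to within $4\varepsilon$ on $\mathcal{F}$ and is within
$\varepsilon$ of $\phi_l$ on $\mathcal{F} \cap I$. It takes values in a
matrix algebra, so by Arveson's theorem it extends to a ucp map on
$\tilde{C}_\pi$. Now let $\varepsilon \to 0$ and let $\mathcal{F}$ exhaust a
countable set which is dense in the unit ball of $C_\pi$ and contains a
dense subset of the unit ball of $I$. $\square$

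\begin{theorem}\label{main}
Let $0 \to I \to E \stackrel{\pi}{\to} B \to 0$ be an exact sequence of
separable $C^*$-algebras, where $B$ is QD and satisfies the UCT. Put
$G = \partial(K_1(B)) \subset K_0(I)$ and consider the following
statements.
\begin{enumerate}
\item $E$ is QD.
\item $C_\pi$ has an approximation whose restriction to $I$ is faithful and
annihilates $G$.
\item $I$ has a faithful approximation which annihilates $G$.
\end{enumerate}
Then 1 $\Longleftrightarrow$ 2 $\Longrightarrow$ 3. If the sequence is
locally split, then all three statements are equivalent.
\end{theorem}

{\noindent\it Proof.} For 1 $\Longrightarrow$ 2, compose a faithful
approximation of $E$ with the projection $C_\pi \to E$, and recall that $G$
is the kernel of $K_0(I) \to K_0(E)$. The implication 2 $\Longrightarrow$ 3
is trivial. If the sequence is locally split and 3 holds, we make the
approximation asymptotically isometric, so that its subsequences are
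faithful. Then Proposition~\ref{cone} gives 2.

It remains to prove 2 $\Longrightarrow$ 1. Consider the mapping cylinder
$$Z = \{ (a,f) \in E \oplus C([0,1],B) : f(1) = \pi(a) \}.$$
Evaluating $f$ at $0$ gives an exact sequence
$0 \to C_\pi \to Z \to B \to 0$. It is always semisplit, a ccp right inverse
being $b \mapsto (0,\, t \mapsto (1-t)b)$. The embedding
$a \mapsto (a,\pi(a))$ of $E$ into $Z$, with $\pi(a)$ regarded as a constant
function, induces the identity on $B$ and satisfies $E \cap C_\pi = I$. By
naturality, the image of $K_1(B)$ in $K_0(C_\pi)$ is the image of $G$. So
Proposition~\ref{semisplit} applies to the approximation $\psi$ of $C_\pi$
given by 2, and yields an approximation $\theta$ of $Z$ with
$\ker\theta \subset \ker\psi$. Then
$E \cap \ker\theta \subset I \cap \ker\psi = \{0\}$, and $E$ is QD.
$\square$

Since a sequence with nuclear quotient is semisplit, the next result
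contains \cite[Thm.~3.4]{BD}.

\begin{corollary}\label{zero}
Let $0 \to I \to E \stackrel{\pi}{\to} B \to 0$ be an exact sequence of
separable $C^*$-algebras, where $I$ and $B$ are QD, $B$ satisfies the UCT
and $\partial(K_1(B))$ is a torsion group. Then $E$ is QD if and only if
$C_\pi$ is QD. This is the case if the sequence is locally split, and in
particular if $E$ is exact or $B$ has the local lifting property.
\end{corollary}

{\noindent\it Proof.} If $E$ is QD then so is $C_\pi \subset E \oplus CB$.
The rest follows from Theorem~\ref{main}, because every approximation
annihilates torsion. $\square$

When $I$ and $B$ are stably finite, Spielberg showed that $E$ is stably
finite if and only if $\partial(K_1(B)) \cap K_0^+(I) = \{0\}$
(\cite[Lemma 1.5]{Sp}). Following \cite{BD}, a QD algebra $I$ has the
{\em $K_0$-embedding property} if every subgroup $G \subset K_0(I)$ with
$G \cap K_0^+(I) = \{0\}$ is killed by some embedding of $I$ into a QD
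algebra. The ideals treated in \cite{Mo}, among them all separable ASH
algebras, are shown there to have this property.

\begin{corollary}\label{finite}
Let $0 \to I \to E \to B \to 0$ be a locally split sequence of separable
$C^*$-algebras, where $I$ is QD and has the $K_0$-embedding property, and
$B$ is QD and satisfies the UCT. Then $E$ is QD if and only if it is stably
finite.
\end{corollary}

{\noindent\it Proof.} QD algebras are stably finite. If $E$ is stably
finite, then $G = \partial(K_1(B))$ is killed by an embedding of $I$ into a
QD algebra $C$. As $G$ is countable we may take $C$ separable. A faithful
approximation of $C$ then verifies statement 3 of Theorem~\ref{main}.
$\square$

\section{When the sequence is not locally split.}

We now show that the condition on the mapping cone in
Corollary~\ref{zero} can fail (Theorem~\ref{counter}). The failure of
quasidiagonality will be detected in the K-theory of a tensor product.

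\begin{lemma}\label{obstruction}
Let $F$ be a separable QD $C^*$-algebra and $e \in F$ a nonzero projection.
Let $z$ be a projection in a unital $C^*$-algebra $D$ such that $[z]$ has
infinite order in $K_0(D)$. Then $[e \otimes z] \neq 0$ in
$K_0(F \otimes D)$.
\end{lemma}

{\noindent\it Proof.} Let $(\phi_n)$ be an asymptotically isometric
approximation of $F$. The ccp maps $\phi_n \otimes \id_D$ are
asymptotically multiplicative, as one checks on elementary tensors. So they
induce a $*$-homomorphism
$F \otimes D \to \prod M_{k_n}(D)/\bigoplus M_{k_n}(D)$. It sends
$e \otimes z$ to the class of $(e_n \otimes z)$, where the $e_n$ are
projections, nonzero for large $n$. If $[e \otimes z] = 0$, then lifting a
partial isometry which witnesses this gives
$\mathrm{rank}(e_n)[z] = 0$ in $K_0(D)$ for large $n$, a contradiction.
$\square$

Put $H_k = \mathbb{C}^{2^k}$ and let $V_k : H_k \to H_{k+1}$ be the
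inclusion onto the first $2^k$ coordinates. Suppose we are given integers
$r$, $k_0$ and unitaries $u_{1,k},\ldots,u_{r,k} \in B(H_k)$ for each
$k \geq k_0$. On $H = \bigoplus_{k \geq k_0} H_k$ we then have unitaries
$u_i = \bigoplus_k u_{i,k}$ and an isometry $V$ which acts on $H_k$ as
$V_k$. Let
$$T = C^*(u_1,\ldots,u_r,V,\K(H)), \qquad A = T/\K(H),$$
and let $\pi : T \to A$ be the quotient map. We write $\|\cdot\|_2$ for the
unnormalized Hilbert-Schmidt norm.

The unitaries will be chosen at random, using the three results below. A
sequence of families of matrices {\em converges strongly} if the norm and
the normalized trace of every $*$-polynomial in them converge to those of a
limit family, in a unital $C^*$-algebra with a faithful trace.

\begin{enumerate}
\item[(a)] (Hastings \cite{Ha}; see also \cite{Pi}.) There are $r$ and
$\varepsilon > 0$ such that, with probability tending to $1$ as
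$n \to \infty$, independent Haar unitaries $U_1,\ldots,U_r \in M_n$ satisfy
\begin{equation}\label{expander}
\sum_i \|U_ix - xU_i\|_2^2 \geq \varepsilon\|x\|_2^2
\quad \mbox{whenever } \Tr(x) = 0.
\end{equation}
\item[(b)] (Collins and Male \cite[Thm.~1.4]{CM}.) Suppose that random
families $Y_n \subset M_n$ almost surely converge strongly to $y$. Adjoin to
$Y_n$ Haar unitaries $U_1,\ldots,U_r \in M_n$, independent of each other and
of $Y_n$. The enlarged families almost surely converge strongly to $y$
together with $r$ free Haar unitaries which are free from $y$.
\item[(c)] (Dykema \cite{Dy}.) Reduced free products of exact
$C^*$-algebras are exact.
\end{enumerate}

\begin{lemma}\label{random}
One can choose $r$, $k_0$, $\varepsilon > 0$ and the $u_{i,k}$ so that
$(u_{1,k},\ldots,u_{r,k})$ satisfies (\ref{expander}) for every
$k \geq k_0$ and $A$ is exact.
\end{lemma}

{\noindent\it Proof.} Take $r$ and $\varepsilon$ from (a). For $j \geq 0$
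and $n \geq 2^j$ let $X_j(n)$ be the random family of matrices
$U_{i,t} \oplus 0 \in M_n$, where $1 \leq i \leq r$, $0 \leq t \leq j$, and
the $U_{i,t}$ are independent Haar unitaries of size
$\lfloor n/2^t \rfloor$. Say that a sequence of random families converges
{\em summably} if, for each $*$-polynomial and each $\eta > 0$, the
probabilities that its norm or its normalized trace is more than $\eta$ from
the limiting value have a finite sum. This depends only on the law of each
term. By the Borel-Cantelli lemmas, it is equivalent to almost sure strong
convergence when the terms are taken to be independent.

We claim that $X_j(n)$ converges summably to a family $x_j$ in an exact
$C^*$-algebra $L_j$. For $j = 0$ this follows from (b), with
$L_0 = C^*_r(\mathbb{F}_r)$. If it holds for $j-1$, then
$X_{j-1}(\lfloor n/2 \rfloor) \oplus 0 \subset M_n$ converges summably to
$x_{j-1} \oplus 0$ in $L_{j-1} \oplus \mathbb{C}$, where the trace gives
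each summand weight $1/2$. We obtain $X_j(n)$ by adjoining $r$ independent
Haar unitaries. So (b) and (c) prove the claim, with $L_j$ the reduced free
product of $L_{j-1} \oplus \mathbb{C}$ and $C^*_r(\mathbb{F}_r)$.

Choose $k_0$ so that (\ref{expander}) has probability at least $1/2$ in
dimension $2^k$ for all $k \geq k_0$. Draw the tuples $(u_{i,k})_i$
independently for different $k$, each from Haar measure conditioned on
(\ref{expander}). The operators $V^tu_iV^{*t}$, $0 \leq t \leq j$, are block
diagonal, and for $k \geq k_0 + j$ their $k$-th blocks are
$u_{i,k-t} \oplus 0$. The law of this family of blocks has density at most
$2^{j+1}$ with respect to the law of $X_j(2^k)$. Hence, almost surely, the
blocks converge strongly to $x_j$ for every $j$. Fix such a choice. The
essential norm of a block diagonal operator is the upper limit of the norms
of its blocks. Therefore
$$B_j = C^*\big(\pi(V^tu_iV^{*t}) : 1 \leq i \leq r,\ 0 \leq t \leq j\big)$$
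embeds in $L_j$, and so it is exact.

Conjugation by the unitaries $\bigoplus_k \zeta^k 1_{H_k}$,
$\zeta \in \mathbb{T}$, defines a circle action on $A$. By
\cite[Thm.~4.5.2]{BO} it suffices to show that the fixed point algebra is
exact. Give $V$, $V^*$ and $u_i^{\pm 1}$ degrees $1$, $-1$ and $0$. For a
word $w = a_m \cdots a_1$ in these letters, let $d_t$ be the degree of
$a_t \cdots a_1$, with $d_0 = 0$. Let $A_j \subset A$ be generated by the
images of the words with $d_m = 0$ and $|d_t| \leq j$ for all $t$. The fixed
point algebra is the closure of the increasing union of the $A_j$. For such
a word, $V^jwV^{*j}$ is the product of the operators
$$V^{j-d_t}\, a_t\, V^{*(j-d_{t-1})}, \qquad t = m,\ldots,1.$$
Each of these has the form $V^lu_i^{\pm 1}V^{*l}$ or $V^lV^{*l}$ with
$0 \leq l \leq 2j$. So conjugation by the isometry $\pi(V)^j$ embeds $A_j$ in
$B_{2j}$. Thus every $A_j$ is exact, and so is the closure of their union.
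$\square$

Fix unitaries as in Lemma~\ref{random}. Identify $H_k \otimes \bar{H}_l$ with
the Hilbert-Schmidt operators from $H_l$ to $H_k$, so that
$(a \otimes \bar{b})x = axb^*$. Let $p_k \in B(H_k \otimes \bar{H}_k)$ be the
rank one projection onto the unit vector $\xi_k = 2^{-k/2}1_{H_k}$, and put
$$\Delta_{k,l} = \sum_i (1 - u_{i,k} \otimes \bar{u}_{i,l})^*
(1 - u_{i,k} \otimes \bar{u}_{i,l}).$$

\begin{lemma}\label{gap}
With $\delta = \varepsilon/4$ we have $\Delta_{k,k}p_k = 0$,
$\Delta_{k,k} \geq \delta(1-p_k)$, and $\Delta_{k,l} \geq \delta$ for
$k \neq l$.
\end{lemma}

{\noindent\it Proof.} We have
$\langle \Delta_{k,l}x,x \rangle = \sum_i \|u_{i,k}x - xu_{i,l}\|_2^2$, so the
case $k = l$ follows from (\ref{expander}). For the other case we may assume
$k > l$, by taking adjoints. Let $\|x\|_2 = 1$ and put
$$h = \begin{pmatrix} 0 & x \\ x^* & 0 \end{pmatrix}, \qquad
U_i = u_{i,k} \oplus u_{i,l}, \qquad a = (xx^*)^{1/2}.$$
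Computing in an eigenbasis of $h$ shows that
$\|[U_i,|h|]\|_2 \leq \|[U_i,h]\|_2$. Since $a$ is the first diagonal block of
$|h|$, this gives
$\|[u_{i,k},a]\|_2^2 \leq 2\|u_{i,k}x - xu_{i,l}\|_2^2$. Now $\|a\|_2 = 1$ and
$a$ has rank at most $2^l$. So the trace zero part $a_0$ of $a$ satisfies
$\|a_0\|_2^2 = 1 - 2^{-k}\Tr(a)^2 \geq 1/2$. Applying (\ref{expander}) to
$a_0$ gives $2\langle \Delta_{k,l}x,x \rangle \geq \varepsilon/2$. $\square$

Let $e$ be a minimal projection in $B(H_{k_0}) \subset \K(H)$. The proof of
the next proposition adapts the argument at the end of \cite{Oz}.

\begin{proposition}\label{isometry}
There are a unital $C^*$-algebra $D$ and a projection $z \in D$, with $[z]$ of
infinite order in $K_0(D)$, such that $[e \otimes z] = 0$ in $K_0(N)$, where
$N$ is the kernel of $\pi \otimes \id : T \otimes D \to A \otimes D$.
\end{proposition}

{\noindent\it Proof.} Write $H_{\leq m} = \bigoplus_{l = k_0}^m H_l$ and let
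$$D = \textstyle\prod_m B(\bar{H}_{\leq m}) \big/
\bigoplus_m B(\bar{H}_{\leq m}).$$
For $a \in B(H)$ let $\hat{a} \in D$ be given by the compressions of
$\bar{a}$ to the spaces $\bar{H}_{\leq m}$. The map
$\bar{a} \mapsto \hat{a}$ is an injective $*$-homomorphism on the compact
operators, and also on the block diagonal operators. In this way we regard
$D_0 = \prod_l B(\bar{H}_l)$ as a subalgebra of $D$. Put $z = \hat{e}$. Its
sequence of ranks is $(1,1,\ldots)$, so $[z]$ has infinite order.

Consider
$$\Delta = \sum_i (1 - u_i \otimes \hat{u}_i)^*(1 - u_i \otimes \hat{u}_i)
\in T \otimes D_0 \subset T \otimes D.$$
In the faithful representation of $T \otimes D_0$ on
$\bigoplus_{k,l} H_k \otimes \bar{H}_l$ it acts as
$\bigoplus_{k,l}\Delta_{k,l}$. By Lemma~\ref{gap} its spectrum lies in
$\{0\} \cup [\delta,\infty)$, so the spectral projection $p$ for $\{0\}$
belongs to $T \otimes D_0$.

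We claim that $p \in N$. The coordinate representations of $D_0$ form a
faithful family, so $A \otimes D_0$ embeds in
$\prod_l A \otimes B(\bar{H}_l)$. For fixed $l$, the operator
$\bigoplus_k \Delta_{k,l}$ dominates $\delta(1-p_l)$, and $p_l$ is compact.
Hence the image of $\Delta$ in $A \otimes B(\bar{H}_l)$ is at least $\delta$.
So $(\pi \otimes \id)(\Delta) \geq \delta$, which proves the claim.

Now represent $D$ faithfully and unitally on a Hilbert space $H_D$. The
projection $p$ leaves each $H_k \otimes H_D$ invariant, and its restriction to
this space is $p_k \in B(H_k) \otimes B(\bar{H}_k) \subset B(H_k) \otimes D$.
Thus $p = \sum_k p_k$ in the strong topology. Let
$$w = \sqrt{2}\, p\,(V \otimes \hat{V})\,p \in N.$$
Since $V$ maps $H_k$ into $H_{k+1}$, we have
$w = \sum_k \sqrt{2}\,p_{k+1}(V_k \otimes \hat{V}_k)p_k$. Moreover
$$\langle (V_k \otimes \bar{V}_k)\xi_k, \xi_{k+1} \rangle =
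2^{-k/2}\,2^{-(k+1)/2}\,\Tr(V_kV_k^*) = 2^{-1/2}.$$
So the $k$-th term of $w$ is a partial isometry from $p_k$ onto $p_{k+1}$.
Therefore $w^*w = p$ and $ww^* = p - p_{k_0}$, and it follows that
$[p_{k_0}] = 0$ in $K_0(N)$. Finally, $p_{k_0}$ and $e \otimes z$ are minimal
projections in the matrix algebra
$B(H_{k_0}) \otimes B(\bar{H}_{k_0}) \subset N$, so they have the same class.
$\square$

\begin{theorem}\label{counter}
There is an exact sequence $0 \to \K \to E \to B \to 0$ of separable
$C^*$-algebras such that $B$ is exact and contractible and $E$ is not QD. In
particular $B$ is QD, $B$ satisfies the UCT and $\partial = 0$.
\end{theorem}

{\noindent\it Proof.} Let $B = CA$, which is exact by Lemma~\ref{random}, and
let $E$ be the mapping cone of $\pi : T \to A$, that is,
$$E = \{ (a,f) \in T \oplus CA : f(1) = \pi(a) \}.$$
The map $(a,f) \mapsto f$ takes $E$ onto $B$ with kernel $\K(H)$. A cone is QD
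by Theorem~\ref{voi}, and it is KK-equivalent to $0$.

Define a ccp map $\lambda : T \to E$ by $\lambda(a) = (a,\, t \mapsto t\pi(a))$,
and take $D$, $z$ and $N$ from Proposition~\ref{isometry}. We have
$E \otimes D \subset (T \otimes D) \oplus C_0((0,1],A \otimes D)$, and
$\lambda \otimes \id$ sends $y \in T \otimes D$ to
$(y,\, t \mapsto t(\pi \otimes \id)(y))$. So its restriction to $N$ is the
$*$-homomorphism $y \mapsto (y,0)$. This extends the inclusion of
$\K(H) \otimes D$ in $E \otimes D$, and hence
\begin{equation}\label{dies}
[e \otimes z] = 0 \ \mbox{ in } K_0(E \otimes D).
\end{equation}
By Lemma~\ref{obstruction}, $E$ is not QD. $\square$

Note that $E$ is stably finite, by Spielberg's criterion.

\section{The K-theoretic hypotheses}

In this section we return to semisplit sequences and show that neither of the
K-theoretic assumptions of Corollary~\ref{zero} can be discarded.

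We start with the UCT. Algebras which fail it have been known since Skandalis'
work (\cite{Sk}), and a counterexample to its K-homology form is given in
\cite{Cal}. The point of the next theorem is that such a failure can destroy
quasidiagonality.

\begin{theorem}\label{nouct}
There is a semisplit sequence $0 \to \K \to E' \to B' \to 0$ of separable
$C^*$-algebras such that $B'$ is QD, $K_0(B') = K_1(B') = 0$, and $E'$ is not
QD.
\end{theorem}

{\noindent\it Proof.} Let $E$, $D$, $e$ and $z$ be as in the proof of
Theorem~\ref{counter}, and put $C = \{ f \in CE : f(1) \in \K \}$. Evaluation
at $1$ gives a semisplit sequence $0 \to SE \to C \to \K \to 0$. Up to
suspension isomorphisms, its boundary maps are induced by the inclusion
$\K \subset E$, and the same is true after tensoring with $D$. As $E/\K$ is
contractible, this inclusion is an isomorphism on K-theory, so $K_*(C) = 0$.
On the other hand, by (\ref{dies}) there is $y \in K_0(C \otimes D)$ whose image
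in $K_0(\K \otimes D)$ is $[e \otimes z]$.

Let $B' = SC$. It is QD, being a subalgebra of a cone, and $K_*(B') = 0$. Take
the reduced Toeplitz extension $0 \to \K \to \mathcal{T}_0 \to S\mathbb{C} \to 0$,
tensor it with $\K$, and pull it back along the evaluation map $SC \to S\K$. We
obtain a semisplit sequence
$$0 \to \K \otimes \K \to E' \to B' \to 0.$$
For any $C^*$-algebra $Y$, the boundary map
$K_1(SY) \to K_0(\K \otimes Y)$ of the reduced Toeplitz extension tensored with
$Y$ is, up to sign, the inverse of the Bott map. So by naturality the boundary
map $K_1(B' \otimes D) \to K_0(\K \otimes \K \otimes D)$ takes the Bott image of
$y$ to $\pm[e_{11} \otimes e \otimes z]$. This class therefore vanishes in
$K_0(E' \otimes D)$, and $E'$ is not QD by Lemma~\ref{obstruction}. $\square$

Recall from \cite{BD} that a QD algebra $A$ has the {\em $K_0$-Hahn-Banach
property} if every $x \in K_0(A)$ with $\mathbb{Z}x \cap K_0^+(A) = \{0\}$ is
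annihilated by some faithful approximation. It follows from the
$K_0$-embedding property. Brown and Dadarlat end their paper by considering
these properties, and the corresponding extension problem, for the class of all
separable exact $C^*$-algebras. Our last result shows that they fail in this
class. The proof rests on the familiar fact that a limit of traces of ccp maps
into matrix algebras is an amenable trace (\cite[Chapter 6]{BO}).

\begin{theorem}\label{nohb}
There is a separable unital exact QD $C^*$-algebra $A$ without the
$K_0$-Hahn-Banach property. Moreover, there is an exact sequence
$0 \to A \otimes \K \to E \to C(\mathbb{T}) \to 0$ in which $E$ is exact and
stably finite but not QD.
\end{theorem}

{\noindent\it Proof.} Let $R = C^*_r(\mathbb{F}_\infty)$, with canonical
generators $\lambda_1,\lambda_2,\ldots$. Since $R$ is separable and exact, it
embeds unitally in the Cuntz algebra $\mathcal{O}_2$ (\cite{KP}). Put
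$$A = \{ f \in C([0,1],\mathcal{O}_2) : f(0) \in \mathbb{C}1,\ f(1) \in R \}.$$
This is a subalgebra of the unitization of $C\mathcal{O}_2$, so it is exact and
QD. Evaluation at the endpoints gives an exact sequence
$0 \to S\mathcal{O}_2 \to A \to \mathbb{C} \oplus R \to 0$. As
$K_1(S\mathcal{O}_2) = 0$, there is $x \in K_0(A)$ with image $([1],-[1])$. The
trace $\tau_0(f) = f(0)$ takes the value $1$ on $x$, and the canonical trace of
$R$ takes the value $-1$. Hence $\mathbb{Z}x \cap K_0^+(A) = \{0\}$.

Let $(\phi_n)$ be an asymptotically isometric approximation of $A$. Compressing
by projections close to $\phi_n(1)$, we may assume that
$\|\phi_n(1) - 1\| \to 0$. Let $\tau$ be a limit of the functionals
$\mathrm{tr} \circ \phi_n$ along a free ultrafilter, where $\mathrm{tr}$ is the
normalized trace. Then $\tau$ is a tracial state. It vanishes on
$S\mathcal{O}_2$, which has no nonzero bounded trace. So
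$\tau(f) = cf(0) + (1-c)\tau'(f(1))$ for some $c \in [0,1]$ and some tracial
state $\tau'$ on $R$. Define $a_i \in A$ by $a_i(t) = t\lambda_i$, so that
$\tau(a_ia_i^*) = 1-c$. For all $m$ and $n$,
\begin{align*}
\sum_{i=1}^m \mathrm{tr}(\phi_n(a_i)\phi_n(a_i)^*)
&\leq \Big\|\sum_{i=1}^m \phi_n(a_i) \otimes \overline{\phi_n(a_i)}\Big\|
\leq \Big\|\sum_{i=1}^m a_i \otimes \bar{a}_i\Big\| \\
&= \Big\|\sum_{i=1}^m \lambda_i \otimes \bar{\lambda}_i\Big\| \leq 2\sqrt{m}.
\end{align*}
The first inequality comes from evaluating at the identity vector, the second
from complete contractivity, and the last from Fell's absorption principle and
\cite{AO}. Thus $(1-c)m \leq 2\sqrt{m}$ for all $m$, and $\tau = \tau_0$. It
follows that $(\phi_n)_*(x)/k_n \to 1$ along the ultrafilter. So no faithful
approximation of $A$ annihilates $x$.

By the UCT for $C(\mathbb{T})$ there is a sequence
$0 \to A \otimes \K \to E \to C(\mathbb{T}) \to 0$ with
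$\partial(K_1(C(\mathbb{T}))) = \mathbb{Z}x$. By Spielberg's criterion $E$ is
stably finite. Since the sequence is semisplit and its ends are exact, the
$3 \times 3$ lemma shows that $E$ is exact. If $E$ were QD, a faithful
approximation of $E$ would restrict to a faithful approximation of
$A \otimes e_{11}$ annihilating $x$, which is impossible. $\square$

\end{document}
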